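\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\longto}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\coarseM}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\mathrm{Spec}\:}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Endsheaf}{\mathit{End}}
\newcommand{\Homsheaf}{\mathit{Hom}}
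\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Moduli schemes of generically simple modules\\via linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\calA$ be a coherent sheaf of algebras with central simple generic fiber on an integral projective scheme $X$ over an algebraically closed field $k$; Azumaya algebras and maximal orders are the basic examples. Over $\calA$, the role of the rank one sheaves is played by the torsion free modules $E$ whose generic fiber is simple. N. Hoffmann and U. Stuhler \cite[Theorem 2.4]{hoffmann-stuhler} proved that those with a given Hilbert polynomial have a projective coarse moduli scheme. They also proved that this scheme is the geometric quotient, even the base of a principal $\PGL(N)$-bundle, of the scheme of all such $E$ with a basis of $\HH^0(E(m))$. This note gives a simpler proof of their whole theorem, in every dimension and characteristic.

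The original proof has three main inputs: A. Langer's boundedness theorem \cite{langer}, geometric invariant theory (GIT) with the Hilbert-Mumford criterion \cite{git}, and a valuative criterion based on the work of S. Langton \cite{langton}. We need none of them. Our only input from moduli theory is the existence of Grothendieck's Quot-schemes, and no notion of stability appears.

One observation replaces all three. A nonzero section $s$ of $E$ generates the generic fiber as an $\calA$-module. After a finite projection to $\PP^d$, Cramer's rule therefore turns $s$ into an embedding of $E$ into a \emph{fixed} $\calA$-module $\calG$, canonically up to a scalar. So boundedness only requires a single section of a fixed twist of $E$. Moreover, letting $s$ vary realizes the linear system $|E|$ of all lines in $\HH^0(E)$ as a closed subscheme of a fixed projective scheme $Z$. This subscheme is a complete invariant of $E$, and the moduli scheme is the image of a projective scheme in the Hilbert scheme of $Z$.

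Section \ref{modules} contains the definitions and two short lemmas. The embedding is constructed in section \ref{embeddings}, where we also deduce boundedness. In section \ref{construction}, we construct the moduli scheme and obtain the result of Hoffmann and Stuhler as theorem \ref{main}.

The other constructions known to us go through the general theory of semistable sheaves. This applies to the moduli of $\Lambda$-modules of C. Simpson \cite[Theorem 4.7]{simpson}, extended to all characteristics by Langer \cite[Theorem 1.1]{langer-algebroids}, and to the moduli of twisted sheaves of M. Lieblich \cite{lieblich} and K. Yoshioka \cite{yoshioka}. Langer has found a shorter proof of his boundedness theorem \cite{langer-short}; it proceeds via Bogomolov's inequality and a restriction theorem.

Several ideas below are borrowed. Viewing a linear system as a point of a Hilbert scheme is the method of Grothendieck's construction of the Picard scheme, cf.\ \cite[Chapter 9]{fga}, and of its compactification by A. Altman and S. Kleiman \cite{altman-kleiman}. Finite projections were used for boundedness by Simpson and J. Le Potier, cf.\ \cite{langer-short}. Our induction over hyperplanes follows the pattern of \cite[Lecture 14]{mumford}, with a generic hyperplane as in \cite{mehta-ramanathan}. The map from the top exterior power of a sheaf to its determinant underlies D. Gieseker's construction \cite{gieseker}. Finally, a pair $(E,s)$ is a quotient husk of $\calA$ in the sense of J. Koll\'ar \cite{kollar}. He parameterizes quotient husks by a proper algebraic space, which Y. Lin \cite{lin} proved to be projective, using GIT, for smooth $X$ in characteristic zero; we do not use these two results. What we have not seen elsewhere is the canonical embedding of proposition \ref{embedding} and its use for both boundedness and projectivity.

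\section{Generically simple modules and their families} \label{modules}

We fix an algebraically closed field $k$, an integral projective $k$-scheme $X$ of dimension $d$ with generic point $\eta$, and an ample line bundle $\calO_X(1)$. Of the associative unital $\calO_X$-algebra $\calA$, we require only the following:
\begin{itemize}
 \item[1.] $\calA$ is coherent over $\calO_X$.
 \item[2.] $\calA_{\eta}$ is a simple ring.
\end{itemize}
This is a little less than in \cite{hoffmann-stuhler}, where $\calA$ is torsion free and $\calA_{\eta}$ is central. All $\calA$-modules are left modules and coherent over $\calO_X$. Such a module $E$ is \emph{generically simple} if $E_{\eta}$ is a simple $\calA_{\eta}$-module. Base schemes $S$ are locally noetherian (but see remark \ref{nonnoetherian}), a subscript $S$ indicates base change to $S$, and $\pr: X_S \to S$ is the projection. Since $k$ is algebraically closed, $X_K$ is integral for every field $K \supseteq k$.

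\begin{defn} \label{family}
  Fix a polynomial $P$. A \emph{family} over $S$ is an $S$-flat $\calA_S$-module $\calE$ on $X_S$ whose fibers over all points of $S$ are torsion free and generically simple with Hilbert polynomial $P$. Two families are \emph{locally isomorphic} if they become isomorphic on a Zariski open covering of $S$.
\end{defn}

Let $\calM(S) = \calM_{\calA/X;P}(S)$ be the set of families over $S$ up to isomorphism. We assume that there is a family over some field, as otherwise all schemes to be constructed are empty. The next lemma is essentially \cite[Lemma 1.2]{hoffmann-stuhler}, and we prove it in the same way.

\begin{lemma} \label{simple}
  Let $F$ and $K$ be extension fields of $k$, and let $F'$ be the quotient field of $F \otimes_k K$. If $W$ is a simple module over a finite-dimensional $F$-algebra $B$, then $W \otimes_F F'$ is simple over $B \otimes_F F'$. If $B$ is a simple ring, then so is $B \otimes_F F'$.
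\end{lemma}
\begin{proof}
  Dividing $B$ by the annihilator of $W$, we may assume $B = \Mat(n \times n; D)$ and $W = D^n$ for a division algebra $D$. We must show that $D \otimes_F F'$ is a division algebra. It is finite-dimensional over $F'$ and a central localization of $D \otimes_k K$, so it suffices to see that $xy \neq 0$ for nonzero $x, y \in D \otimes_k K$. Expand $x$ and $y$ in a $k$-basis of $D$, and let $C \subseteq K$ be the $k$-algebra generated by the nonzero coefficients and their inverses. The Nullstellensatz provides a $k$-algebra homomorphism $C \to k$. The induced homomorphism $D \otimes_k C \to D$ kills neither $x$ nor $y$, so it does not kill $xy$.
\end{proof}

\begin{cor} \label{rank}
  For every field $K \supseteq k$, every torsion free $\calA_K$-module with Hilbert polynomial $P$ is generically simple.
\end{cor}
\begin{proof}
  By the lemma, the generic fiber of $\calA_K$ is a simple ring, and the dimension of its simple module does not depend on $K$. So generic simplicity depends only on the rank, which is determined by $P$.
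\end{proof}

A torsion free coherent sheaf embeds locally into a free one, so it stays torsion free under flat pullback to an integral scheme. Hence pullbacks of families are families, and $\calM$ is a contravariant functor.

\begin{lemma} \label{scalar}
  Every endomorphism of a family $\calE$ over $S$ is multiplication by a function on $S$.
\end{lemma}
\begin{proof}
  If $S$ is the spectrum of a field $K$, we may assume that $K$ is algebraically closed. The endomorphism algebra is finite-dimensional over $K$ and contained in a division ring by Schur's lemma, so it is $K$.

  Next let $S = \Spec C$ with $C$ local artinian of length $\ell$, and let $E$ be the closed fiber. By flatness, $\calE$ has a filtration with $\ell$ successive quotients isomorphic to $E$. As $\Hom_{\calA_S}(\calE, E)$ has length one, $\End_{\calA_S}(\calE)$ has length at most $\ell$. It contains $C$, so it equals $C$.

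  In general, we may assume that $S$ is affine. For $l \gg 0$, the sheaf $V = \pr_* \calE(l)$ is a vector bundle which commutes with base change and generates $\calE(l)$. An endomorphism of $\calE$ defines a section of the vector bundle $\Endsheaf(V)/\calO_S$. This section vanishes over all artinian quotients of all local rings of $S$, so it is zero. Thus the endomorphism is scalar on $V$, and hence on $\calE$.
\end{proof}

The following foundational results are used throughout; we have just used the first. Here $\calE$ denotes a coherent sheaf on $X_S$ that is flat over $S$.
\begin{itemize}
 \item[(A)] If $S$ is noetherian, then for all $m \gg 0$, all fibers of $\calE(m)$ are globally generated and have no higher cohomology. The set of points of $S$ where the fiber of $\calE$ has no higher cohomology is open; there $\pr_* \calE$ is locally free and commutes with base change \cite[III.8.8 and III.12]{hartshorne}.
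 \item[(B)] The flat quotients with given Hilbert polynomial of a coherent sheaf on a projective scheme $Z$ over a field are represented by a projective scheme. In particular, $\Hilb(Z)$ is a disjoint union of projective schemes. The vanishing of a homomorphism from a coherent sheaf to $\calE$ is represented by a closed subscheme of $S$ \cite[Chapter 5]{fga}.
 \item[(C)] Morphisms of schemes, coherent sheaves and relatively affine schemes satisfy fppf-descent \cite[Part 1]{fga}.
\end{itemize}

\section{Embeddings and boundedness} \label{embeddings}

In this section, we work on $\PP^d_K$ for an arbitrary field $K \supseteq k$, and $\calA$ is any coherent sheaf of algebras on it. The induction below needs this generality. Families over $K$-schemes are defined as in \ref{family}. The polynomial $P$ determines the rank $\rho \geq 1$ and the degree $e$ of their fibers (with $e := 0$ if $d = 0$).

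\begin{lemma} \label{determinant}
  Let $\calE$ be a family over $S$, and let $U \subseteq \PP^d_S$ be the open set where $\calE$ is locally free over $\calO$. Locally on $S$, there is a homomorphism
  \begin{displaymath}
    \delta: \Lambda^{\rho} \calE \longto \calO(e)
  \end{displaymath}
  which is an isomorphism over $U$. It is unique up to a unit on $S$, and its defining property is preserved by base change.
\end{lemma}
\begin{proof}
  By flatness, $U$ meets each fiber of $\PP^d_S \to S$ in the locus where the corresponding fiber of $\calE$ is locally free. So $U$ commutes with base change, and its complement has codimension at least two in each fiber. The local rings of $\PP^d_S$ outside $U$ therefore have depth at least two, which implies $\calL = j_* j^* \calL$ for the inclusion $j$ of $U$ and every line bundle $\calL$ on $\PP^d_S$ \cite[6.3.1 and 5.10.5]{ega}.

  For affine $S$, the flat sheaf $\calE$ has a finite locally free resolution \cite[Proposition 2.1.10]{huybrechts-lehn}. Its determinant $\calL$ is a line bundle that agrees with $\Lambda^{\rho} \calE$ over $U$, so we get a map $\Lambda^{\rho} \calE \to j_* j^* \calL = \calL$. As $\calL$ has degree $e$ on the fibers, it is isomorphic to $\calO(e)$ locally on $S$. Two choices of $\delta$ differ by a unit in $\HH^0(U, \calO) = \HH^0(\PP^d_S, \calO) = \HH^0(S, \calO_S)$.
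\end{proof}

With all tensor products taken over $\calO$, we put
\begin{displaymath}
  \calG := \Homsheaf_{\calO}(\calA^{\otimes \rho}, \calO(e)).
\end{displaymath}
This sheaf is torsion free, and its formation commutes with the flat base change from $K$ to any $K$-scheme. It is a left $\calA$-module by the rule
\begin{displaymath}
  (a g)(a_1 \otimes a_2 \otimes \cdots \otimes a_{\rho}) := g(a_1 a \otimes a_2 \otimes \cdots \otimes a_{\rho}).
\end{displaymath}
Let $Q = Q_P$ be the scheme whose $S$-valued points are the $\calA_S$-submodules $\calE \subseteq \calG_S$ with $S$-flat quotient and with Hilbert polynomial $P$. It exists and is projective by (B), being cut out of a Quot-scheme by the vanishing of $\calA_S \otimes \calE \to \calG_S/\calE$. We write $\calU \subseteq \calG_Q$ for the universal submodule. It is flat over $Q$ with torsion free fibers.

\begin{prop} \label{embedding}
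  Let $\calE$ be a family over $S$ with a map $\delta$ as in lemma \ref{determinant}, and let $s$ be a global section of $\calE$ which is nonzero on every fiber. Then
  \begin{displaymath}
    \iota_s: \calE \longto \calG_S, \qquad
    \iota_s(x)(a_1 \otimes \cdots \otimes a_{\rho}) := \delta(a_1 x \wedge a_2 s \wedge \cdots \wedge a_{\rho} s)
  \end{displaymath}
  is $\calA_S$-linear and injective with $S$-flat cokernel; thus $\iota_s(\calE) \in Q(S)$. The map $\iota_s$ commutes with base change. Multiplying $\delta$ or $s$ by a unit on $S$ multiplies $\iota_s$ by a unit on $S$.
\end{prop}
\begin{proof}
  Linearity and the last two claims can be read off from the formula. A map to a flat sheaf is injective with flat cokernel if it is injective on all fibers \cite[Theorem 22.5]{matsumura}. So we may assume that $S$ is the spectrum of a field; as $\calE$ is then torsion free, it suffices to look at the generic point $\eta$. There $\calA_{S,\eta} \cdot s = \calE_{\eta}$ by simplicity. Hence any nonzero $x \in \calE_{\eta}$ extends to a vector space basis of the form $x, a_2 s, \ldots, a_{\rho} s$, and then $\iota_s(x)(1 \otimes a_2 \otimes \cdots \otimes a_{\rho}) \neq 0$.
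\end{proof}

\begin{prop} \label{bounded}
  There is an integer $m_0$ such that for every field $L \supseteq K$, every family $E$ over $\Spec L$ and every $m \geq m_0$, the sheaf $E(m)$ is globally generated and has no higher cohomology.
\end{prop}
\begin{proof}
  We use induction on $d$, for all $K$, $\calA$ and $P$ at once; the case $d = 0$ is trivial. Let $t = (t_1, \ldots, t_d)$ be indeterminates, and let
  \begin{displaymath}
    H := \{ x_0 = t_1 x_1 + \cdots + t_d x_d \} \subset \PP^d_{K(t)}
  \end{displaymath}
  be the generic hyperplane. Let $\calA_H$ be the pullback of $\calA$ to $H \cong \PP^{d-1}_{K(t)}$, and let $E_H$ be the pullback of $E$ along $H_{L(t)} \to \PP^d_L$.

  The charts $x_i = 1$ with $i \geq 1$ cover $H$. If $\Spec C$ is such a chart of $\PP^d_L$, then solving for $t_i$ exhibits the coordinate ring of its preimage in $H_{L(t)}$ as a localization of the polynomial ring $C[t_j : j \neq i]$. So $H_{L(t)} \to \PP^d_L$ is flat, and the extension of function fields is purely transcendental. Hence $E_H$ is torsion free, and it is generically simple by lemma \ref{simple}, applied to the extensions $L(\PP^d)$ and $k(t_j : j \neq i)$ of $k$.

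  With $E' := E_{L(t)}$, we have exact sequences
  \begin{displaymath}
    0 \longto E'(l) \longto E'(l+1) \longto E_H(l+1) \longto 0.
  \end{displaymath}
  They show that $E_H$ has Hilbert polynomial $P(l) - P(l-1)$. The induction hypothesis for $\calA_H$ thus gives an $m_1$, independent of $L$ and $E$, such that $E_H(l)$ has no higher cohomology for $l \geq m_1$. For $i \geq 2$ and $l \geq m_1$, the map $\HH^i(E'(l)) \to \HH^i(E'(l+1))$ is then injective. These groups vanish for large $l$, so they vanish for all $l \geq m_1$.

  Fix one $l \geq m_1$ with $P(l) > 0$. Then
  \begin{displaymath}
    \dim_L \HH^0(E(l)) = P(l) + \dim_L \HH^1(E(l)) > 0.
  \end{displaymath}
  By proposition \ref{embedding}, $E(l)$ is the pullback of the universal submodule along an $L$-valued point of $Q_{P'}$, where $P'(m) := P(m+l)$. This projective scheme depends neither on $L$ nor on $E$, so (A) gives the required $m_0$.
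\end{proof}

\section{Linear systems and the coarse moduli scheme} \label{construction}

We return to the situation of section \ref{modules}. Noether normalization gives a finite surjection $\pi: X \to \PP^d_k$ with $\pi^* \calO(1) \cong \calO_X(a)$ for some $a \geq 1$. Direct image along $\pi$ is an equivalence from $\calA_S$-modules to $(\pi_* \calA)_S$-modules which commutes with base change. It does not affect flatness over $S$, torsion freeness of the fibers, or their generic stalks, and it replaces $P(m)$ by $P(am)$. The generic fiber of $\pi_* \calA$ is the simple ring $\calA_{\eta}$.

Until the end of the proof of theorem \ref{invariant}, we may and do therefore assume $X = \PP^d_k$. Twisting all families by the $m_0$ of proposition \ref{bounded}, we also assume that their fibers are globally generated and have no higher cohomology. For every family $\calE$ over $S$, the sheaf $\pr_* \calE$ is then a vector bundle of rank $P(0) > 0$ that commutes with base change. The \emph{linear system}
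\begin{displaymath}
  |\calE| \longto S
\end{displaymath}
is the projective bundle of lines in it. Locally on an $S$-scheme $T$, a $T$-valued point of $|\calE|$ is the line $\langle s \rangle$ spanned by a section $s$ of $\calE_T$ that is nonzero on every fiber.

By corollary \ref{rank}, the universal submodule $\calU$ is a family over $Q$. We put
\begin{displaymath}
  Z := |\calU|.
\end{displaymath}
This projective scheme parameterizes the submodules of $\calG$ with Hilbert polynomial $P$ together with a line of global sections. It carries the family $\calU_Z$.

\begin{prop} \label{system}
  For every family $\calE$ over $S$, the rule
  \begin{displaymath}
    \langle s \rangle \longmapsto \big( \iota_s(\calE_T), \langle \iota_s(s) \rangle \big)
  \end{displaymath}
  defines a closed immersion $|\calE| \hookrightarrow Z \times S$ over $S$. Its image depends only on the isomorphism class of $\calE$ and commutes with base change. The pullbacks of $\calU_Z$ and of $\calE$ to $|\calE|$ are locally isomorphic.
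\end{prop}
\begin{proof}
  By proposition \ref{embedding}, the right hand side is a $T$-valued point of $Z$ that does not depend on the local choices of $\delta$ and $s$. So the rule defines a morphism, compatibly with isomorphisms and base change. The maps $\iota_s$ are the asserted local isomorphisms.

  Suppose that $\langle s \rangle$ and $\langle s' \rangle$ have the same image. Then $\iota_{s'}^{-1} \circ \iota_s$ is an automorphism of $\calE_T$ which carries $\langle s \rangle$ to $\langle s' \rangle$. It is scalar by lemma \ref{scalar}, so $\langle s \rangle = \langle s' \rangle$. Thus $|\calE| \to Z \times S$ is a proper monomorphism, and hence a closed immersion \cite[18.12.6]{ega}.
\end{proof}

\begin{thm} \label{invariant}
  There are a projective $k$-scheme $\coarseM$ and a morphism of functors $h: \calM \to \coarseM$ with the following properties:
  \begin{itemize}
   \item[a)] Two families $\calE$ and $\calE'$ over $S$ satisfy $h(\calE) = h(\calE')$ if and only if they are locally isomorphic.
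   \item[b)] There is a family $\calF$ over a projective $k$-scheme $Y$ such that the morphism $h(\calF): Y \to \coarseM$ is flat and surjective.
  \end{itemize}
\end{thm}
\begin{proof}
  The closed subscheme $|\calE| \subseteq Z \times S$ is flat over $S$, so it defines a morphism
  \begin{displaymath}
    h(\calE): S \longto \Hilb(Z),
  \end{displaymath}
  functorially in $S$. Let $\coarseM \subseteq \Hilb(Z)$ be the scheme-theoretic image of $q := h(\calU)$. Since $Q$ is projective, $\coarseM$ is projective and $q: Q \to \coarseM$ is surjective. By proposition \ref{embedding}, every family is locally a pullback of $\calU$, so $h$ takes its values in $\coarseM$.

  a) Locally isomorphic families define the same subscheme of $Z \times S$. Conversely, suppose $|\calE| = |\calE'|$ in $Z \times S$. Over this scheme, both $\calE$ and $\calE'$ become locally isomorphic to the pullback of $\calU_Z$. As the projective bundle $|\calE| \to S$ has Zariski local sections, $\calE$ and $\calE'$ are locally isomorphic.

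  b) Let $Y \subseteq Z \times \coarseM$ be the universal subscheme, and let $\calF$ be the pullback of $\calU_Z$ to $Y$. The projection $p: Y \to \coarseM$ is flat. By the definition of $q$, we have
  \begin{displaymath}
    Y \times_{\coarseM} Q = |\calU| \subseteq Z \times Q;
  \end{displaymath}
  in particular, $p$ is surjective. We claim $h(\calF) = p$.

  Let $u$ and $v$ be the projections from $Y \times_{\coarseM} Q$ to $Y$ and $Q$. Proposition \ref{system} for $\calE = \calU$ says that $u^* \calF$ and $v^* \calU$ are locally isomorphic, so
  \begin{displaymath}
    h(\calF) \circ u = q \circ v = p \circ u.
  \end{displaymath}
  Thus $u$ factors through the closed subscheme of $Y$ where $h(\calF)$ and $p$ agree. But $\calO_{\coarseM} \to q_* \calO_Q$ is injective, so $\calO_Y \to u_* \calO_{Y \times_{\coarseM} Q}$ is injective by flat base change. Hence that closed subscheme is all of $Y$.
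\end{proof}

We now go back to the original $X$, $\calO_X(1)$ and $P$. By theorem \ref{invariant}, any fiber of any family becomes isomorphic to a fiber of $\calF$ over a common extension field. So (A), applied to $\calF$, yields an integer $m$ such that $E(m)$ is globally generated without higher cohomology for all $E \in \calM(\Spec k)$. Let $m$ be \emph{any} integer with this property, and put $N := P(m)$.

The higher cohomology of the fibers of $\calF(m)$ vanishes at the closed points of $Y$, hence at all points. It follows that $\pr_* \calE(m)$ is a vector bundle of rank $N$, commuting with base change, for every family $\calE$. Let $R(S)$ be the set of isomorphism classes of pairs $(\calE, \beta)$, where $\calE$ is a family over $S$ and $\beta$ is a basis of $\pr_* \calE(m)$. The group $\GL(N)$ acts on the functor $R$ by change of basis. This is the functor, with its action, of \cite[Proposition 2.2]{hoffmann-stuhler}. The main theorem is now a formal consequence of theorem \ref{invariant} and lemma \ref{scalar}.

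\begin{thm}[Hoffmann-Stuhler] \label{main}
  The functor $R$ is represented by a scheme of finite type over $k$. The scheme $\coarseM_{\calA/X;P} := \coarseM$ and the morphism
  \begin{displaymath}
    \phi: R \longto \coarseM, \qquad (\calE, \beta) \longmapsto h(\calE)
  \end{displaymath}
  have the following properties:
  \begin{itemize}
   \item[i)] $\phi$ is a geometric quotient of $R$ by $\GL(N)$, and $\coarseM$ is separated and of finite type over $k$.
   \item[ii)] $\phi$ is a principal $\PGL(N)$-bundle for the fppf-topology.
   \item[iii)] $h$ makes $\coarseM$ a coarse moduli scheme for $\calM_{\calA/X;P}$.
   \item[iv)] $\coarseM$ is a projective $k$-scheme.
  \end{itemize}
\end{thm}
\begin{proof}
  We begin with ii, which will also give the representability of $R$.

  ii) By lemma \ref{scalar}, a pair $(\calE, \beta)$ has no automorphism except the identity. So gluing isomorphisms between such pairs satisfy the cocycle condition automatically. The conditions in definition \ref{family} can be checked on an fppf-covering, so $R$ is an fppf-sheaf by (C). Again by lemma \ref{scalar}, an element of $\GL(N)(S)$ fixes a point of $R(S)$ if and only if it is scalar. Hence $\PGL(N)$ acts on $R$, and the map of sheaves
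  \begin{equation} \label{torsor}
    \PGL(N) \times R \longto R \times_{\coarseM} R, \qquad (g, r) \longmapsto (gr, r)
  \end{equation}
  is injective. It is surjective by theorem \ref{invariant}.a, because two bases of the same vector bundle differ by an invertible matrix. Finally, $\phi$ acquires a section over each open subset of $Y$ on which $\pr_* \calF(m)$ is trivial, and these form an fppf-covering of $\coarseM$ by theorem \ref{invariant}.b. So $R$ is a $\PGL(N)$-torsor over $\coarseM$. Since $\PGL(N)$ is affine, (C) shows that $R$ is a scheme, affine and of finite type over $\coarseM$.

  i) We check the conditions of \cite[Definition 0.6]{git}. By ii, $\phi$ is invariant and surjective, and its geometric fibers are the orbits. It is flat and of finite type, hence universally open. Descent along $\phi$ and the isomorphism (\ref{torsor}) identify $\calO_{\coarseM}$ with the invariants of $\PGL(N)$, or equivalently of $\GL(N)$, in $\phi_* \calO_R$. The remaining assertions follow from iv.

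  iii) For every algebraically closed field $K \supseteq k$, the map $\calM(\Spec K) \to \coarseM(K)$ is injective by theorem \ref{invariant}.a and surjective by theorem \ref{invariant}.b. Now let $f: \calM \to T$ be a morphism to a scheme. It takes equal values on locally isomorphic families. The two pullbacks of $\calF$ to $Y \times_{\coarseM} Y$ are locally isomorphic by theorem \ref{invariant}.a, so $f(\calF): Y \to T$ descends to a unique morphism $g: \coarseM \to T$ with $g \circ h(\calF) = f(\calF)$. For any family $\calE$ over $S$, the pullbacks of $\calE$ and $\calF$ to $S \times_{\coarseM} Y$ are locally isomorphic for the same reason. So $g \circ h(\calE)$ and $f(\calE)$ agree on an fppf-covering of $S$, and hence on $S$. Thus $f$ factors uniquely through $h$.

  iv) This is part of theorem \ref{invariant}.
\end{proof}

\begin{rem} \label{nonnoetherian} \upshape
  One may admit arbitrary $k$-schemes as bases, reading `finitely presented' for `coherent'. Flat finitely presented modules over an affine base, and maps between them, are defined over finitely generated subalgebras \cite[8.5.2 and 11.2.6]{ega}. Having torsion free fibers with Hilbert polynomial $P$ is an open condition on the base \cite[12.2.1]{ega}, and generic simplicity then holds by corollary \ref{rank}. So $\calM$ and $R$ commute with filtered colimits of $k$-algebras, and theorem \ref{main} carries over unchanged.
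\end{rem}

\end{document}
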